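\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{{\rm tr}\,}

\begin{document}

\thispagestyle{empty}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{7mm}
\begin{center}
{\large \bf On Origin of Mass and $N=2$ Supersymmetry \\[2mm] in Four Dimensions}
\end{center}
\vspace{15mm}

\begin{abstract}
We construct a renormalizable $N=2$ gauge theory in four dimensions whose unique
classical ground state breaks both supersymmetries and leaves only the two
Volkov-Akulov fermions massless. All other masses follow in closed form from the
vacuum energy and the gauge couplings. For every theory of this kind without bare masses
we prove a sharp bound on the lightest fermion masses in terms of the cosmological term.
\end{abstract}

\newpage

\noindent
Shima and Tsuda have argued \cite{st} that in nonlinear supersymmetric general
relativity (NLSUSY GR) \cite{s1} the cosmological term is a source of particle masses,
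and that this accounts for the coincidence $m_\nu^4\sim\rho_D$ between the neutrino mass
and the dark energy density. Their computation was done in two spacetime dimensions ($D=2$).
Here we derive such a relation in $D=4$, in a ground state that carries the vacuum energy,
and determine its coefficient. As in \cite{st}, we work at the tree level and in flat spacetime.

The flat limit of $N=2$ NLSUSY GR is the Volkov-Akulov (VA) model \cite{va} of two
Nambu-Goldstone (NG) fermions, or {\it superons}, $\psi_i$ $(i=1,2)$.
With two-component spinors and the metric $(+,-,-,-)$ it reads
\begin{equation}
L_{\rm VA}=-\frac{1}{2\kappa^2}\det(\delta^\mu_\nu+t^\mu{}_\nu),\qquad
t^\mu{}_\nu=-i\kappa^2(\bar\psi_i\bar\sigma^\mu\partial_\nu\psi_i
-\partial_\nu\bar\psi_i\bar\sigma^\mu\psi_i).
\label{VA}
\end{equation}
In the normalization of \cite{st}, $\kappa$ is tied to the cosmological term $\Lambda$ by
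\begin{equation}
\frac{1}{\kappa^2}=\frac{c^4\Lambda}{8\pi G}\equiv\rho_D .
\label{rho}
\end{equation}

A theory with linear supersymmetry (LSUSY) is called equivalent to (\ref{VA}) in \cite{st}
if its action reduces to (\ref{VA}) when its fields are replaced by composites of superons \cite{ikr}.
For $D=4$, $N=2$ this holds for the free vector multiplet \cite{stt}.
In $D=2$ one may add a Yukawa coupling $f$, and the minimum of the potential then gives
$m^2=4f\xi\sqrt{\rho_D}$, where $\xi/\kappa$ is the Fayet-Iliopoulos (FI) constant \cite{st}.
Besides the restriction to $D=2$, this result has two limitations.
The coupling $f$ drops out under the substitution, so the coefficient is arbitrary.
Also, the potential and the auxiliary field vanish at the minimum, so that neither
the vacuum energy nor the superons survive there.
The later extension to SUSY QED \cite{stl} is again two-dimensional, and its vacua again have zero energy.

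One would therefore like a LSUSY theory whose vacuum itself has (\ref{VA}) as its low energy limit.
For $N=1$ such limits are well understood \cite{ks}, and the superspace description of
several NG fermions is known \cite{cdf}. Linear $N=2$ theories are much more restricted.
They can break SUSY through FI terms \cite{fayet}, but with hypermultiplets alone, or abelian
vector multiplets alone, the scalars cannot all have positive squared mass \cite{js}.
A further obstruction has been given for theories with $SU(2)_R$ symmetry \cite{ab}.
The works closest to ours are \cite{ao} and \cite{lss}.
Arai and Okada \cite{ao} studied $SU(2)\times U(1)$ with one FI term, where the classical vacua are degenerate.
L\'egeret, Scrucca and Smyth \cite{lss} obtained metastable vacua with all scalars massive,
in nonrenormalizable sigma models.
We know of no earlier renormalizable $D=4$, $N=2$ theory in which only the NG fermions are massless.

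We consider renormalizable $N=2$ gauge theories without bare masses, so that the FI constants
supply the only scale. We call a local minimum of the potential {\it faithful} if its energy density
$V\equiv 1/2\kappa^2$ is positive and its only massless particles are two Weyl fermions.
We shall show the following.
\begin{itemize}
\item[(i)] In any faithful vacuum, all tree amplitudes of the massless fermions agree with
those of (\ref{VA}) at leading order in the energy.
\item[(ii)] In any faithful vacuum, the two lowest massive fermion levels obey
$m_1^2m_2^2\le 3g^2\rho_D$, where $g$ is the nonabelian gauge coupling. The constant 3 is optimal.
\item[(iii)] There is an $SU(2)\times U(1)^2$ theory whose unique global minimum is faithful.
Its whole spectrum is explicit, and $0.79<m_1^2/(g\sqrt{\rho_D})<1.38$ throughout its range of stability.
\end{itemize}

Let the theory have $n_V$ vector multiplets $(v^A_\mu,\lambda^A_i,\phi^A)$ and
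$n_H$ hypermultiplets $(q_i,\chi,\tilde\chi)$. We absorb the gauge couplings in the hermitian
generators, $[T_A,T_B]=if_{ABC}T_C$, with covariant derivative $\partial_\mu-iv^A_\mu T_A$.
The FI constants $\xi^I_A$ $(I=1,2,3)$ are nonzero only for abelian factors.
In $N=1$ language the kinetic terms are canonical, $\xi^3_A$ is the usual FI term, and the superpotential is
$\sqrt2\,\tilde Q\Phi^AT_AQ-(\xi^1_A-i\xi^2_A)\Phi^A/\sqrt2$.
Put $(q_1,q_2)=(Q,\tilde Q^\dagger)$ and $\phi=\phi^AT_A$, and let the Pauli matrices $\tau^I$
act on the $SU(2)_R$ index $i$. The potential and the Yukawa terms are
\begin{gather}
V=\frac12F^I_AF^I_A+q^\dagger\{\phi,\phi^\dagger\}q+\frac12\sum_A|f_{ABC}\bar\phi^B\phi^C|^2,
\qquad F^I_A=q^\dagger\tau^IT_Aq-\xi^I_A,
\label{pot}\\
L_Y=-\sqrt2\Big(q_i^\dagger T_A\chi\,\lambda^A_i+\epsilon^{ij}\tilde\chi T_Aq_i\,\lambda^A_j
+\tilde\chi\phi\chi+\frac i2f_{ABC}\,\bar\phi^A\epsilon^{ij}\lambda^B_i\lambda^C_j\Big)+{\rm h.c.}
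\label{yuk}
\end{gather}

The last two terms of (\ref{pot}) are nonnegative and homogeneous in $\phi$, so they vanish at any
stationary point. The real and imaginary parts of $\phi^A$ then define commuting generators
which annihilate $q$ and are therefore unbroken. Hence $\phi=0$ in a faithful vacuum,
and $F^I_AF^I_A=\kappa^{-2}$. The fields $v^A_\mu$ and $\phi^A$ share the positive definite squared mass matrix
\begin{equation}
M^2_{AB}=q^\dagger\{T_A,T_B\}q .
\label{MV}
\end{equation}
The mass terms in (\ref{yuk}) join the gauginos to $\chi,\tilde\chi$, so the massive fermions
are Dirac particles. Their squared masses are the nonzero eigenvalues of
\begin{equation}
{\cal M}^2_{Ai,Bj}=2\delta_{ij}\,q^\dagger T_AT_Bq-2q_j^\dagger[T_A,T_B]q_i
=M^2_{AB}\delta_{ij}-if_{ABC}F^I_C\tau^I_{ij},
\label{MF}
\end{equation}
where we used the completeness of the Pauli matrices and $f_{ABC}\xi^I_C=0$.
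This matrix commutes with the antiunitary map $\lambda\to\epsilon\lambda^*$, whose square is $-1$,
so its eigenvalues come in equal pairs. We denote the nonzero ones by $m_1^2\le m_2^2\le\cdots$,
counting each pair once.

Stationarity in $q$ means $F^I_B\tau^IT_Bq=0$. Multiplying by $q^\dagger\tau^KT_A$ and adding
the complex conjugate we find
\begin{equation}
M^2_{AB}F^K_B=\epsilon^{KIJ}f_{ABC}F^I_BF^J_C\equiv C^K_A .
\label{key}
\end{equation}
This is the $N=2$ form of a familiar relation between $D$ and $F$ terms (see e.g.\ \cite{js}).
It implies
\begin{equation}
F^K_AM^2_{AB}F^L_B=2\Delta\,\delta^{KL},\qquad \Delta=f_{ABC}F^1_AF^2_BF^3_C>0 .
\label{Delta}
\end{equation}
By (\ref{MF}) and (\ref{key}) the modes
\begin{equation}
\lambda^A=\kappa F^I_A\tau^I\psi
\label{NG}
\end{equation}
are massless, and $\psi$ is canonically normalized. The SUSY transformations shift the gauginos
along exactly these directions, so both SUSYs are broken and $\psi_i$ are the superons.
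No further massless fermion occurs if and only if ${\rm rank}\,{\cal M}^2=2n_V-2=2n_H$.
Thus {\it a faithful vacuum needs $n_V=n_H+1$ and, by (\ref{Delta}), a nonabelian gauge group}.
In particular SUSY QED has none.

Now we prove (i). Two superons couple only to $v^A_\mu$ and $\phi^A$.
Inserting (\ref{NG}) in the gaugino kinetic term and in (\ref{yuk}) gives
\begin{equation}
\kappa^2C^K_A\Big\{v^A_\mu J^{K\mu}-\frac1{\sqrt2}(\bar\phi^AJ^K+{\rm h.c.})\Big\},\qquad
J^{K\mu}=\bar\psi\tau^K\bar\sigma^\mu\psi,\quad J^K=\psi^T\epsilon\tau^K\psi .
\end{equation}
In the unitary gauge, and to lowest order in fields and derivatives, the field equations and (\ref{key}) yield
\begin{equation}
v^A_\mu=-\kappa^2F^K_AJ^K_\mu,\qquad \phi^A=-\frac{\kappa^2}{\sqrt2}F^K_AJ^K .
\end{equation}
Composites of the type postulated in \cite{stt} therefore arise here from the dynamics.
Since $J^K_\mu$ is conserved on shell, the exchange of the massive fields produces
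\begin{gather}
L_4=\frac{\kappa^4}{2}\Big\{\bar J^K\Gamma^{KL}(-\Box)J^L-J^K_\mu\Gamma^{KL}(-\Box)J^{L\mu}\Big\},
\label{L4}\\
\Gamma^{KL}(s)=C^K(M^2-s)^{-1}C^L=2\Delta\,\delta^{KL}+s\,F^K_AF^L_A+{\cal O}(s^2).
\label{Gamma}
\end{gather}

We write a quartic term as
${\cal A}\,(\bar\psi_k(p_3)\bar\psi_l(p_4))(\psi_i(p_1)\psi_j(p_2))$, with ${\cal A}$ symmetrized in the
identical fields. All momenta are incoming, with $s=(p_1+p_2)^2$, $t=(p_1+p_3)^2$, $u=(p_1+p_4)^2$.
Put $\Pi=\delta_{ki}\delta_{lj}$, $\Pi'=\delta_{kj}\delta_{li}$, $\gamma=\Gamma^{KK}/3$ and
$Y=(\Gamma^{KL}-\gamma\delta^{KL})\tau^K_{ki}\tau^L_{lj}$. For symmetric $\Gamma^{KL}$ one has
\begin{gather*}
\Gamma^{KL}(\epsilon\tau^K)^*_{kl}(\epsilon\tau^L)_{ij}=\gamma(\Pi+\Pi')-Y,\\
\Gamma^{KL}\tau^K_{ki}\tau^L_{lj}=\gamma(2\Pi'-\Pi)+Y,\qquad
\Gamma^{KL}\tau^K_{kj}\tau^L_{li}=\gamma(2\Pi-\Pi')+Y .
\end{gather*}
The bilinears $X^\mu=\bar\psi_k(p_3)\bar\sigma^\mu\psi_i(p_1)$ and
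$X'^\mu=\bar\psi_l(p_4)\bar\sigma^\mu\psi_j(p_2)$ obey the Fierz identity
$X\cdot X'=2(\bar\psi_k\bar\psi_l)(\psi_i\psi_j)$. Therefore (\ref{L4}) corresponds to
\begin{align}
{\cal A}&=\frac{\kappa^4}{2}\Big\{[\gamma(s)+\gamma(t)-2\gamma(u)]\Pi+[\gamma(s)+\gamma(u)-2\gamma(t)]\Pi'
\nonumber\\
&\qquad\qquad -Y(s)-Y(t)-Y(u)\Big\}
\;=\;-\frac{\kappa^2}{2}(u\,\Pi+t\,\Pi')+{\cal O}(p^4),
\label{A4}
\end{align}
where we used (\ref{Gamma}), $F^K_AF^K_A=\kappa^{-2}$ and $s+t+u=0$.
On shell the quartic term of (\ref{VA}) is
\[
\frac{1}{4\kappa^2}t^\mu{}_\nu t^\nu{}_\mu=\kappa^2\,\Pi\,(X\cdot p_2)(X'\cdot p_1)
=-\frac{\kappa^2}{2}\,u\,\Pi\,X\cdot X' ,
\]
which after symmetrization is precisely the leading term of (\ref{A4}).

For more legs we use the soft recursion method of \cite{soft}. Its input is the low energy
theorem \cite{adler}: in the absence of cubic vertices among the massless fields, an amplitude
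vanishes when the momentum of a NG fermion goes to zero at fixed wave function.
It applies to both theories, since neither has a massless boson.
Expanding the massive propagators, we split the $n$-point tree amplitude into parts $A_n^{(d)}$
which are linear in each wave function and of degree $d$ in the momenta. For (\ref{VA}) only $d=n/2$ occurs.

Let $n\ge6$, and suppose the two theories agree for all $n'<n$ in degrees $d\le n'/2$.
A residue of $A_n^{(d)}$ is a sum of products $A_{n_1}^{(d_1)}A_{n_2}^{(d_2)}$ with
$n_1+n_2=n+2$ and $d_1+d_2=d+1$. If $d\le n/2$, either one factor vanishes or both are VA amplitudes.
The difference between the two theories then has no poles.
For generic momenta and $n\ge6$ there are distinct nonzero numbers $\theta_r$ with $\sum_r\theta_rp_r=0$.
Under $p_r\to(1-z\theta_r)p_r$, at fixed wave functions, the difference becomes a polynomial in $z$ of
degree at most $d<n$. It has the $n$ zeros $z=1/\theta_r$, so it vanishes. This proves (i).

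Next we bound the masses. Let $g$ be the maximum of $|f_{ABC}e_Ae'_Be''_C|$ over real unit vectors $e,e',e''$.
For $SU(2)$ times abelian factors it is the usual $SU(2)$ coupling.
We test ${\cal M}^2$ on directions built from the auxiliary fields, as was done for scalar masses in \cite{js,lss}.
An $SU(2)_R$ change of basis makes $F^I_AF^J_A=N_I\delta^{IJ}$. Then
\[
N_1+N_2+N_3=\kappa^{-2},\qquad 0<\Delta^2\le g^2N_1N_2N_3 .
\]
On the six-dimensional space $\lambda^A=\sum_IF^I_A\tau^Iy_I$, $y_I\in\mathbb{C}^2$,
Eqs.(\ref{MF}) and (\ref{Delta}) give
\begin{equation}
\lambda^\dagger\lambda=\sum_IN_I|y_I|^2,\qquad
\lambda^\dagger{\cal M}^2\lambda=\Delta\sum_{I<J}|y_I-y_J|^2 .
\end{equation}
The eigenvalues of the second form relative to the first are $0<\mu_1\le\mu_2$, each occurring twice.
Summing the principal $2\times2$ minors of the $3\times3$ problem we get
\[
\mu_1\mu_2=3\Delta^2\sum_{I<J}\frac1{N_IN_J}=\frac{3\Delta^2}{\kappa^2N_1N_2N_3}\le\frac{3g^2}{\kappa^2}.
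\]
The kernel of ${\cal M}^2$ is two-dimensional, so the min-max principle gives $m_1^2\le\mu_1$ and
$m_2^2\le\mu_2$. Hence {\it every faithful vacuum obeys}
\begin{equation}
m_1^4\;\le\;m_1^2m_2^2\;\le\;3g^2\,\frac{c^4\Lambda}{8\pi G},
\label{bound}
\end{equation}
whatever the matter representation, the abelian couplings and the FI constants may be.

It remains to construct a faithful vacuum and to show that the constant in (\ref{bound}) is optimal.
We take the gauge group $SU(2)\times U(1)_1\times U(1)_2$ with two doublet hypermultiplets,
the $k$-th being charged under $U(1)_k$ only. Thus $n_V=5$ and $n_H=4$.
From now on $q_k$ $(k=1,2)$ denotes the complex $2\times2$ matrix of scalars of the $k$-th doublet,
with $SU(2)_R$ acting on the left. The generators and FI constants are
\begin{equation}
T_aq_k=\frac g2\,q_k\tau^a,\qquad T_{(k)}q_l=\frac h2\,\delta_{kl}\,q_l,\qquad
\vec\xi_{(k)}=h\zeta\,\vec e_k\quad(\zeta>0),
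\label{model}
\end{equation}
so that $f_{abc}=-g\epsilon_{abc}$. The essential point is that the FI directions
$\vec e_1=(1,0,0)$ and $\vec e_2=(0,1,0)$ are not parallel.
They break $SU(2)_R$ explicitly, so the obstruction of \cite{ab} does not apply. We put
\begin{equation}
\omega_\pm=\sqrt3\pm1,\qquad \beta=3^{1/4},\qquad x=h^2/g^2,
\end{equation}
and assume $x>\omega_+$. Define $P^I_k=\frac12\tr(q_k^\dagger\tau^Iq_k)$,
$B^{Ia}_k=\frac12\tr(q_k^\dagger\tau^Iq_k\tau^a)$, $B=B_1+B_2$ and $|B|^2=\tr B^TB$. At $\phi=0$,
\begin{equation}
2V=g^2|B|^2+h^2\sum_k|\vec P_k-\zeta\vec e_k|^2 .
\label{Vmodel}
\end{equation}
The global minimum follows from the inequality
\begin{equation}
|B|^2+|\vec P_1|^2+|\vec P_2|^2\;\ge\;2\sqrt3\,\Sigma,\qquad \Sigma\equiv|\vec P_1\times\vec P_2|,
\label{ineq}
\end{equation}
which holds for all $q_1,q_2$.

To prove it, use the polar decomposition $q_k=(R_k+\vec P_k\cdot\vec\tau)^{1/2}e^{i\vartheta_k}U_k$ with
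$U_k\in SU(2)$, and put $r_k=|\det q_k|=(R_k^2-|\vec P_k|^2)^{1/2}$.
Taking $\vec P_k$ along the third axis one sees that $B_k=S_kO_k$. Here $O_k\in SO(3)$ is the rotation
defined by $U_k$, and
\[
S_k=(r_k^2+\vec P_k\vec P_k^{\,T})^{1/2}
\]
has the eigenvalues $R_k,r_k,r_k$. Let $s_1\ge s_2\ge s_3$ be the singular values of $S_2S_1$,
whose determinant is nonnegative. In terms of Euler parameters, the diagonal of any rotation matrix is a
convex combination of $(1,1,1)$, $(1,-1,-1)$, $(-1,1,-1)$ and $(-1,-1,1)$. Therefore
\begin{equation}
\tr B_2^TB_1=\tr(S_2S_1O_1O_2^T)\ge-s_1-s_2+s_3 .
\label{rot}
\end{equation}
Both $S_k$ preserve a plane containing $\vec P_1$ and $\vec P_2$. Its normal gives the singular value
$r_1r_2$, which is the smallest because $S_k\ge r_k$. Taking the trace and the determinant in the plane,
\[
s_1^2+s_2^2=R_1^2R_2^2+r_1^2r_2^2-\Sigma^2,\qquad s_1s_2=R_1R_2r_1r_2 .
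\]
Thus $s_1+s_2=\sqrt{Z^2-\Sigma^2}$ with $Z=R_1R_2+r_1r_2$, and the left side of (\ref{ineq}) is at least
\[
2(R_1-R_2)^2+(r_1-r_2)^2+4Z-2\sqrt{Z^2-\Sigma^2}.
\]
The Cauchy-Schwarz inequality $\sqrt{Z^2-\Sigma^2}+\sqrt3\,\Sigma\le2Z$ now gives (\ref{ineq}).
Equality requires $R_1=R_2$, $r_1=r_2$, $\sqrt3Z=2\Sigma$ and equality in (\ref{rot}).

From (\ref{pot}), (\ref{Vmodel}) and (\ref{ineq}) we have, for all values of the fields,
\begin{equation}
2V\ge g^2\Big\{2\sqrt3\,(\vec P_1\times\vec P_2)_3-|\vec P_1|^2-|\vec P_2|^2\Big\}
+h^2\sum_k|\vec P_k-\zeta\vec e_k|^2 .
\label{lower}
\end{equation}
For $x>\omega_+$ the right side is a strictly convex quadratic polynomial in $\vec P_1,\vec P_2$.
Its only minimum lies at $\vec P_k=P\vec e_k$ with $P=x\zeta/(x+\omega_-)$, and has the value
$2\omega_-g^2P\zeta>0$. This value of $2V$ is attained by
\begin{equation}
q_k=\alpha(1+\beta\tau^k),\qquad \alpha^2=\frac{P}{2\beta},\qquad \phi=0,
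\label{vac}
\end{equation}
for which $\vec P_k=P\vec e_k$, $B=2\alpha^2{\rm diag}(1,1,-\omega_-)$ and $|B|^2=2\omega_-P^2$.

Conversely, at any global minimum the equality conditions fix $\vec P_k$ and $S_k$.
Since $s_1=s_2>s_3$ there, they also fix $O_1O_2^T={\rm diag}(-1,-1,1)$.
The remaining common rotation and the two phases are gauge transformations.
The matrix $M^2$ computed below is positive definite, which forces $\phi=0$.
So {\it (\ref{vac}) is the unique global minimum up to gauge transformations}.
Its energy is given by $\kappa^{-2}=2\omega_-g^2P\zeta$, which expresses the mass unit $m_0=g\alpha$
through the cosmological term,
\begin{equation}
m_0^2=g\,\sqrt{\frac{x}{8\sqrt3\,\omega_-(x+\omega_-)}}\;\sqrt{\frac{c^4\Lambda}{8\pi G}}\ .
\label{m0}
\end{equation}

We turn to the spectrum. The unitary substitution $\lambda^a\to\tau^a\lambda^a$,
$\lambda^{(k)}\to\tau^k\lambda^{(k)}$ (no sums) turns (\ref{MF}) into two copies of the real matrix
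\begin{equation}
m_0^2\begin{pmatrix}
2\omega_+&-2\omega_-&2&2\beta\sqrt x&0\\
-2\omega_-&2\omega_+&2&0&2\beta\sqrt x\\
2&2&2\omega_+&0&0\\
2\beta\sqrt x&0&0&\omega_+x&0\\
0&2\beta\sqrt x&0&0&\omega_+x
\end{pmatrix},
\label{five}
\end{equation}
in the order $A=1,2,3,(1),(2)$. The matrix (\ref{MV}) is obtained from (\ref{five}) by deleting the
off-diagonal entries of the upper left $3\times3$ block. Under the exchange $1\leftrightarrow2$,
$(1)\leftrightarrow(2)$, the matrix (\ref{five}) splits into the odd and even blocks
\begin{equation}
m_0^2\begin{pmatrix}4\sqrt3&2\beta\sqrt x\\2\beta\sqrt x&\omega_+x\end{pmatrix},\qquad
m_0^2\begin{pmatrix}4&2\beta\sqrt x&2\sqrt2\\2\beta\sqrt x&\omega_+x&0\\2\sqrt2&0&2\omega_+\end{pmatrix}.
\label{blocks}
\end{equation}
The even block has zero determinant, as (\ref{NG}) requires.

For the hypermultiplet scalars we note that $q=z_0+\vec z\cdot\vec\tau$ has
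\begin{gather*}
P^I=2{\rm Re}(\bar z_0z_I)+\epsilon_{IJK}{\rm Im}(\bar z_Jz_K),\\
B^{Ia}=(|z_0|^2-|\vec z\,|^2)\delta_{Ia}+2{\rm Re}(\bar z_Iz_a)+2\epsilon_{IaK}{\rm Im}(\bar z_0z_K).
\end{gather*}
Let $\delta q_1$ have the components $(a_n+ib_n)/2$, $n=0,\dots,3$, in the basis $(1,\tau^1,\tau^2,\tau^3)$,
and let $\delta q_2$ have the components $(a'_n+ib'_n)/2$ in the basis $(1,\tau^2,\tau^1,-\tau^3)$.
These sixteen real fields are canonical. The quadratic part of $2V/m_0^2$ is
\begin{align*}
&2(a_0+a_0')^2+(a_0+a_0'-\beta a_1-\beta a_1')^2+2\sqrt3\,(a_1-a_1')^2\\
&\qquad+2\sqrt3\,(a_2+a_2')^2+2(b_3-b_3')^2+H+H',
\end{align*}
where
\begin{align*}
H={}&2\sqrt3\,a_3^2+2(b_2+b_1'-\beta b_0')^2-4(a_3^2+b_3^2)\\
&+x\,[(\beta a_0+a_1)^2+(a_2-\beta b_3)^2+(a_3+\beta b_2)^2]\\
&+\omega_-[(\beta a_0-a_1)^2+(b_1'-\beta b_0')^2+(a_2-\beta b_3)^2+(b_2+\beta a_3)^2]
\end{align*}
and $H'$ follows by exchanging primed and unprimed fields.
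With $a^\pm_n=(a_n\pm a'_n)/\sqrt2$ and $b^\pm_3=(b_3\pm b_3')/\sqrt2$ this is the sum of the decoupled forms
\begin{align}
&4(a_0^+)^2+2(a_0^+-\beta a_1^+)^2+\omega_-(\beta a_0^+-a_1^+)^2+x(\beta a_0^++a_1^+)^2,\nonumber\\
&4\sqrt3\,(a_1^-)^2+\omega_-(\beta a_0^--a_1^-)^2+x(\beta a_0^-+a_1^-)^2,\nonumber\\
&4\sqrt3\,(a_2^+)^2-4(b_3^+)^2+(x+\omega_-)(a_2^+-\beta b_3^+)^2,\label{forms}\\
&(x+\omega_-)(a_2^--\beta b_3^-)^2,\nonumber\\
&\omega_+(b_1'-\beta b_0'+\omega_-b_2)^2+(x+\omega_-)(a_3+\beta b_2)^2,\nonumber
\end{align}
and of the last form with primed and unprimed fields exchanged.
The five null directions are the modes absorbed by the vector fields.

The masses are now read off from (\ref{five})--(\ref{forms}). In the following table a row with
two entries gives the sum and the product of two values of $m^2/m_0^2$, and a row with one entry gives a single value.
\begin{center}
\renewcommand{\arraystretch}{1.2}
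\begin{tabular}{l|c|c|c}
 & sum & product & copies\\ \hline
vectors, and equally & $\omega_+(x+2)$ & $8x$ & 2\\
complex scalars $\phi^A$ & $2\omega_+$ & & 1\\ \hline
Dirac fermions & $\omega_+x+4\sqrt3$ & $12x$ & 2\\
 & $\omega_+(x+2\sqrt3)$ & $4\sqrt3\,\omega_+(x+\omega_-)$ & 2\\ \hline
real scalars & $\omega_+x+8+2\sqrt3$ & $24(x+\omega_-)$ & 1\\
 & $\omega_+x+2+4\sqrt3$ & $(24-4\sqrt3)x+12\omega_-$ & 1\\
 & $\omega_+x-2+4\sqrt3$ & $8(x-\omega_+)$ & 1\\
 & $\omega_+x+2$ & & 1\\
 & $\omega_+(x+4)$ & $8\omega_+(x+\omega_-)$ & 2
\end{tabular}
\end{center}
All entries are positive for $x>\omega_+$. The five vectors, five complex scalars, eleven real scalars
and eight Dirac fermions are massive, so {\it the ground state is faithful}.
The entry $8(x-\omega_+)$ shows that our condition on $x$ is the exact stability threshold of (\ref{vac}).
As a check, the table gives ${\rm Str}\,m^2=0$ and ${\rm Str}\,m^4=96(\sqrt3-2)m_0^4$.
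The latter equals $2h^2F^I_{(k)}F^I_{(k)}-4g^2F^I_aF^I_a$, the value required by the one-loop running of $h$ and $g$.

The smaller root $\ell$ of the first fermion row is
\begin{equation}
\ell(x)=\frac12\Big\{\omega_+x+4\sqrt3-\sqrt{(\omega_+x+4\sqrt3)^2-48x}\Big\}.
\end{equation}
It satisfies $\omega_+x=\ell(4\sqrt3-\ell)/(6\omega_--\ell)$. Since $6\omega_-<4\sqrt3$, it increases with $x$,
from $2+3\sqrt3-\sqrt{19}$ at $x=\omega_+$ to $6\omega_-$ as $x\to\infty$.
The characteristic polynomial of the second fermion row can be written as
\[
(y-4\sqrt3)(y-\omega_+x)+2\sqrt3\,(4-\omega_-y).
\]
It is positive for $y\le6\omega_-$, and its smaller root tends to $4\sqrt3$ as $x\to\infty$.
Therefore $m_1^2=\ell\,m_0^2$, and (\ref{m0}) gives the $D=4$ mass formula
\begin{equation}
m_1^2=K(x)\,g\,\sqrt{\frac{c^4\Lambda}{8\pi G}},\qquad
K(x)=\ell(x)\sqrt{\frac{x}{8\sqrt3\,\omega_-(x+\omega_-)}}\ .
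\label{mass}
\end{equation}
The function $K$ is increasing. Its limiting values are $\omega_+(2+3\sqrt3-\sqrt{19})/\sqrt{96}$
and $\{3(3-\sqrt3)/2\}^{1/2}$, so that
\begin{equation}
0.79<K(x)<1.38\qquad\mbox{for all }x>\omega_+ .
\end{equation}
This proves (iii). Finally, as $x\to\infty$, which can be reached with both couplings small,
$m_1^2m_2^2/m_0^4\to24\sqrt3\,\omega_-$. By (\ref{m0}) this means $m_1^2m_2^2/(g^2\rho_D)\to3$.
The constant in the product bound (\ref{bound}) cannot be lowered, and (ii) is complete.

These results replace the assumption $f\xi\sim{\cal O}(1)$ of \cite{st} by a relation in which the
coefficient is a gauge coupling times a computed number close to one.
The vacuum energy, the superons and the massive fermions all belong to the same four-dimensional ground state.
No tuning is involved. The Hessian is nondegenerate transverse to the gauge orbit and the fermion mass terms
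have maximal rank, so a faithful vacuum persists when the two abelian couplings and the two FI vectors
are varied slightly and independently.
The construction does not extend to larger $N$ among renormalizable gauge theories.
For $N=3,4$ one has only $N=4$ Yang-Mills theory, whose quartic potential is stationary only at commuting
scalars, and these leave massless vectors.

The fermions of mass (\ref{mass}) are neutral Dirac particles. For $\rho_D\sim(10^{-12}\,{\rm GeV})^4$
and $g\sim1$ they lie at the neutrino mass scale, and by (\ref{bound}) no faithful vacuum at weak coupling
can make the lightest massive fermion much heavier. To identify them with the observed neutrinos one would have to
couple the model to the standard model and to gravity, which we have not attempted.

\newpage

\end{document}
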